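# A Constant-Factor Solution to Every Constant-Sum Blotto Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit formula for the budget surplus that the richer player needs in order to secure a prescribed payoff in the continuous constant-sum Blotto game. It holds for any number of battlefields, any values and any payoff, and it is accurate up to a factor of 12. The main case is that of a battlefield worth more than all the others together, for which no formula was known with three or more battlefields and unequal budgets. There the answer is given by a refinement equation in the battlefield values. When $K\ge2$ battlefields dominate the others, we show that the value jumps at the budget ratio $K$, and we determine its power laws on both sides of the jump. The exponents are roots of explicit equations and can be transcendental. Finally, when the remaining battlefields are small, we find an exact equilibrium in closed form, also for asymmetric values.

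## 1 Introduction

In the game proposed by Borel in 1921 [2], two players spread fixed budgets over $n$ battlefields, and each battlefield goes to the higher bid. Most solutions found since then rest on one device. Each player bids uniformly on each battlefield, possibly after forfeiting it with some probability, and the bids are coupled so as to meet the budget. With unequal budgets, this works only if no battlefield is too valuable. It therefore excludes contests in which one market, one district or one target outweighs the rest.

The goal of this paper is to answer the following question with no assumption on the values: *how much richer than her opponent must a player be to secure a given payoff?*

**Prior work.** Write $T_A\ge T_B$ for the budgets and $v_1\ge\dots\ge v_n$ for the values, which sum to one.

- *Budget.* The case $T_A=T_B$ is classical [5, 6, 9, 15]. Weinstein [17] studies the effect of a small budget advantage in Borel's majority game on three battlefields.
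- *Battlefields.* With unequal budgets, the game is solved for two battlefields [6, 10], for equal values [13], and for certain repeated values [14].
- *Lotto solutions.* Kovenock and Roberson [8] solve the General Lotto game, in which budgets hold only in expectation. Perchet, Rigollet and Le Gouic [12] prove that, for symmetric values, the Lotto marginals can be coupled into a Blotto solution exactly when $v_1\le T_B/(2T_A)$. They give a sampler in this regime and leave the skewed games open.

Bichler and Ghosh [1] recently gave an exact linear-time sampler in the regime of [12]. They also gave an algorithm that solves any constant-sum instance to additive accuracy $\varepsilon$, in time polynomial in $1/\varepsilon$. That algorithm is numerical and does not describe how the value depends on the data. Moreover, the gain from a small surplus can be exponentially small in its inverse, so that seeing it requires a very small $\varepsilon$.

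**Our contributions.** The first result covers all constant-sum games.

1. We determine, up to a factor of 12, the surplus $T_A/T_B-1$ needed to secure any payoff (Theorem 4).
2. If the $K$ most valuable battlefields dominate the others, we determine the order of the value on both sides of $T_A/T_B=K$ (Theorem 9). For instance, with values proportional to $(3,1,1)$, a surplus $d$ earns the richer player the large battlefield plus a quantity of order $d^{\log_2 3}$.
3. If, in addition, the other battlefields are small compared with the surplus, we give an exact equilibrium (Theorem 10 and Corollary 11).

We do not obtain an exact solution of every game. Theorem 4 loses a constant factor in the surplus, and the exact results require the conditions of Section 4.2.

The mechanism behind these results is a cascade. Suppose that the richer player guards a dominant battlefield and uses her surplus to make the other battlefields costly. Her opponent then cannot afford a high bid on the dominant one. She may therefore lower her guard with a small probability and *borrow* from that battlefield. The loans make the other battlefields costlier still, which allows larger and rarer loans, and so on. With two battlefields this is the ladder of Gross and Wagner [6], which grows additively. With three or more, the cascade branches.

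Section 2 sets up the game and collects what uniform marginals can achieve. Section 3 proves the main theorem. Section 4 treats several dominant battlefields, and its longer proofs are in the appendix.

**Notation.** We write $x_+=\max(x,0)$ and $x\wedge y=\min(x,y)$. The variable $U$ is uniform on $[0,1]$, and $\mathsf U(p,b)=(1-p)\delta_0+p\,\mathsf{Unif}[0,b]$. We write $g\asymp h$ if $g/h$ lies between two positive constants that depend only on the values.

## 2 Blotto games and Lotto solutions

### 2.1 The Blotto game

Normalize $T_B=1$ and $T_A=a\ge1$. A strategy of player $P\in\{A,B\}$ is a random vector $X_P\in\mathbb R_+^n$, $n\ge2$, whose coordinates sum to at most $T_P$ almost surely. The values $v_1\ge\dots\ge v_n>0$ sum to one. They are common to both players, except in Theorem 10.

As in [13], ties go to the richer player $A$. Her payoff is then upper semicontinuous, so by Glicksberg's minimax theorem [4] the game has a value and she has an optimal strategy. We record the value as the payoff of $B$:
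$$V(a)=\sup_{X_B}\inf_{x}\sum_i v_i\,\mathbb P(X_{B,i}>x_i)=\min_{X_A}\sup_{y}\sum_i v_i\,\mathbb P(y_i>X_{A,i}).$$
The function $V$ is nonincreasing. The *price* of holding $B$ to the payoff $w$ is
$$D(w)=\inf\{d>0:\ V(1+d)\le w\}.$$
This price does not depend on the tie-breaking rule. Any other rule can only help $B$, and $A$ recovers her guarantee by adding an arbitrarily small amount to each bid.

### 2.2 From Lotto to Blotto

Random variables are *jointly mixable* if they can be coupled to have a constant sum.

**Proposition 1** ([16, Theorem 3.2]). *Suppose that the law of each $Z_i$ consists of a nonincreasing density on $[0,b_i]$ and a possible atom at $0$. If $\max_i b_i\le\sum_i\mathbb E Z_i$, then the $Z_i$ are jointly mixable.*

The cited theorem concerns densities and also requires $\sum_i\mathbb EZ_i\le\sum_i b_i-\max_i b_i$. This follows here from $\mathbb EZ_i\le b_i/2$. Atoms are handled as in [12], by spreading them over $[0,\varepsilon]$ and taking a weak limit.

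Uniform marginals suffice when there is no dominant battlefield, or when the surplus is large. For $w>0$, define
$$L(w)=\sum_{i=1}^n 1\wedge\frac{v_i}{w}.$$

**Proposition 2.**

1. *If $v_1\le1/2$, then $1-a/2\le V(a)\le1/(2a)$.*
2. *If $L(w)\ge2$, then $V(L(w))\le w$, and $V(a)\ge2w\,(1-a/L(w))$ for all $a$.*

*Proof.* The first claim is classical. The laws $\mathsf{Unif}[0,2Tv_i]$ are jointly mixable with sum $T$, and against them a budget $T'$ earns at most $T'/(2T)$.

For the second claim, let $b_i=1\wedge(v_i/w)$ and $L=L(w)$. If $A$ bids $b_i$ on every battlefield, then $B$ can win only those with $b_i<1$. Each costs him more than $v_i/w$, so he earns at most $w$.

Conversely, give $B$ the marginals $\mathsf U(p_i,b_i)$ with $p_i=2wb_i/(Lv_i)\le1$. Their means sum to at most $\sum_i b_i/L=1$. Add two dummy variables with law $\mathsf U(p,1)$ to bring this sum to exactly $1$. Proposition 1 then gives a feasible coupling. Against $x$, it earns
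$$\sum_i v_ip_i\Big(1-\frac{x_i}{b_i}\Big)_+\ge\frac{2w}{L}\sum_i(b_i-x_i)\ge 2w\Big(1-\frac aL\Big).\qquad\square$$

Let $w_0=\tfrac12\wedge(1-v_1)$. Player $A$ holds $B$ to $w_0$ with no surplus, either by Proposition 2 or by bidding $1$ on the first battlefield. It remains to find $D(w)$ for $0<w<w_0$.

## 3 A formula for the price of a payoff

### 3.1 The cascade function

Fix $1\le K<n$. We call the battlefields $j\le K$ *major* and the battlefields $i>K$ *minor*, and we set
$$u=\sum_{i>K}v_i,\qquad M=\Big(\sum_{j\le K}\frac1{v_j}\Big)^{-1}.$$
The major battlefields are *dominant* if $u<M$. For $K=1$ this means $v_1>1/2$. Under dominance, define the *cascade function* $f$ by
$$f(q)=q\quad(0\le q\le1),\qquad f(q)=1+\sum_{i>K}f\Big(\frac{v_i}{M}(q-1)\Big)\quad(q>1),\tag{1}$$
and put
$$N(\gamma)=\sum_{i>K}f(v_i/\gamma),\qquad\gamma>0.$$
The recursion terminates, because each argument on the right of (1) is at most $q-1$. Every call with $q>1$ adds $1$ to the total, so $N(\gamma)$ is computed in $O(n(1+N(\gamma)))$ operations.

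**Lemma 3.** *The function $f$ is continuous, strictly increasing, concave and unbounded, and $f(q)\le q$. In particular, $f$ is subadditive.*

*Proof.* Suppose that $f$ is concave on $[0,k]$ with slopes in $(0,1]$. By (1), it is concave on $[1,k+1]$ with slopes in $(0,u/M]$, and it is continuous at $1$. So the supposition extends to $[0,k+1]$. A finite supremum $f_\infty$ would satisfy $f_\infty\ge1+f_\infty$, so $f$ is unbounded. $\square$

In the main theorem, $N$ is the function above with $K=1$ if $v_1>1/2$, and $N(\gamma)=1/(2\gamma)$ if $v_1\le1/2$. In both cases $N(\gamma)\le w_0/\gamma$.

**Theorem 4.** *For every $n\ge2$, all values $v_1,\dots,v_n$ and every $w\in(0,w_0)$,*
$$\Phi(w)\le D(w)\le12\,\Phi(w),\qquad\text{where}\quad\Phi(w)=\begin{cases}1/N(w_0-w)&\text{if } w\ge w_0/2,\\[2pt] L(w)/6&\text{if } w<w_0/2.\end{cases}$$

Three behaviours occur as the gain $\gamma=w_0-w$ tends to zero.

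- If $v_1\le1/2$, the price is linear in $\gamma$.
- If $v_1>1/2$ and $n=2$, the function $f$ grows logarithmically. The price is of order $1/\log(1/\gamma)$, in agreement with [6].
- If $v_1>1/2$ and $n\ge3$, the price is a fractional power of $\gamma$ (Theorem 9).

The constant 12 holds uniformly across these cases and the transitions between them.

The proof rests on two lemmas. We state them for any dominant $K$, since Section 4 uses them with the roles of the players exchanged. For a random vector $Z=(Z_i)_{i>K}$ of bids on the minor battlefields, let
$$\Gamma_Z(t)=\sup\Big\{\sum_{i>K}v_i\,\mathbb P(Z_i\le x_i):\ x\ge0,\ \sum_{i>K}x_i\le t\Big\}.$$
This is the most that an opponent can win there with budget $t$. Replacing $Z_i\le x_i$ by $Z_i<x_i$ changes the monotone function $\Gamma_Z$ only at $0$ and at its jumps, so it does not change its integrals.

### 3.2 The cascade strategy

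**Lemma 5.** *Let $d,\gamma>0$. Put $Z_i=d\,f(v_iU/\gamma)$ for $i>K$, with the same $U$ for all $i$, and $s=\sum_iZ_i$. Then $s\le dN(\gamma)$, and*
$$\Gamma_Z(t)\le\gamma+M\,\mathbb P(s+d<t)\qquad\text{for all }t\ge0.\tag{2}$$

*Proof.* The bound on $s$ holds because $f$ is increasing. Let $\sum_ix_i\le t$, and set $q_i=v_i\mathbb P(Z_i\le x_i)$ and $q=\sum_iq_i$. We may assume $q>\gamma$. Put $p=(q-\gamma)/M<1$.

Since $f$ is continuous and strictly increasing, $x_i\ge d\,f(q_i/\gamma)$. Subadditivity and (1) give
$$t\ge d\,f(q/\gamma)=d+d\sum_{i>K}f(v_ip/\gamma).$$
Thus $s+d<t$ whenever $U<p$, and $q=\gamma+Mp$ is at most the right side of (2). $\square$

### 3.3 No strategy does much better

The next lemma is a converse to Lemma 5 for arbitrary joint distributions. It needs only an integrated form of (2).

**Lemma 6.** *Let $d,\gamma>0$. Let $Z$ be any nonnegative random vector of bids on the minor battlefields, and let $s\ge\sum_iZ_i$ be integrable. Suppose that*
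$$\int_0^\zeta\Gamma_Z(t)\,dt\le\gamma\zeta+M\,\mathbb E(\zeta-d-s)_+\qquad\text{for all }\zeta\ge0.\tag{3}$$
*Then $d\,(N(\gamma)-2)\le8\,\mathbb Es$.*

*Proof.* Let $Q_i$ and $Q$ be the quantile functions of $Z_i$ and $s$. For $p\in(0,1]$, consider the lower-tail means
$$m_i(p)=\mathbb E\,Q_i(pU),\qquad m(p)=\mathbb E\,Q(pU).$$
The quantity $p\,m(p)$ is the minimum of $\mathbb E[sW]$ over random variables $0\le W\le1$ with mean $p$, and likewise for $m_i$. Hence, whatever the coupling,
$$m(p)\ge\sum_{i>K}m_i(p).\tag{4}$$

*Step 1: a reverse inequality.* Let $I$ be a set of minor battlefields, and suppose that $q=p\sum_{i\in I}v_i$ exceeds $\gamma$. Put $p'=(q-\gamma)/M\in(0,1)$. We claim that
$$\sum_{i\in I}m_i(p)\ge\Big(1-\frac\gamma q\Big)\big(d+m(p')\big).\tag{5}$$
For $\xi\in(0,1)$, the bids $Q_i(p\xi)$, $i\in I$, win at least $q\xi$. Their cost $\tau(\xi)=\sum_{i\in I}Q_i(p\xi)$ is nondecreasing in $\xi$. Therefore $\Gamma_Z(t)\ge q\,\mathbb P(\tau(U)\le t)$, and
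$$\int_0^\zeta\Gamma_Z\ge q\,\mathbb E(\zeta-\tau(U))_+\ge q\Big(\zeta-\sum_{i\in I}m_i(p)\Big).$$
Take $\zeta=d+Q(p')$, so that $\mathbb E(\zeta-d-s)_+=p'(\zeta-d-m(p'))$. The right side of (3) then equals $q\zeta-(q-\gamma)(d+m(p'))$. This proves (5).

*Step 2: comparison with the cascade.* Let $\bar f(x)=\mathbb Ef(xU)$ and $\Psi(p)=\sum_{i>K}\bar f(v_ip/\gamma)$. Lemma 3 gives $f(x)/2\le\bar f(x)\le x/2$. Averaging (1) gives, for $x>1$,
$$\bar f(x)=\frac1{2x}+\Big(1-\frac1x\Big)\Big(1+\Psi\big(\gamma(x-1)/M\big)\Big).\tag{6}$$
We prove by induction on $\lceil pM/\gamma\rceil$ that
$$m(p)\ge\frac d4\big(\Psi(p)-1\big),\qquad p\in(0,1].\tag{7}$$
Put $x_i=v_ip/\gamma$. Call $i$ *large* if $x_i>2$, and *small* otherwise. In the base case $p\le\gamma/M$, no index is large.

Let $i$ be large. Then $p'=\gamma(x_i-1)/M\le p-\gamma/M$, so (7) holds at $p'$. Apply (5) with $I=\{i\}$:
$$m_i(p)\ge\frac d4\Big(1-\frac1{x_i}\Big)\big(3+\Psi(p')\big)\ge\frac d4\,\bar f(x_i).$$
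The last inequality follows from (6), because $2(1-1/x_i)\ge1/(2x_i)$.

Now let $H$ be the sum of the $x_i$ over the small indices. Split these indices greedily into groups whose $x_i$ sum to a number in $(2,4]$, leaving a remainder with sum at most $2$. There are at least $(H-2)/4$ groups. By (5), each group contributes at least $d/2$. Hence
$$\sum_{i\text{ small}}m_i(p)\ge\frac d4\Big(\frac H2-1\Big)\ge\frac d4\Big(\sum_{i\text{ small}}\bar f(x_i)-1\Big).$$
Adding the bounds for large and small indices and using (4) proves (7).

Finally, at $p=1$ we have $m(1)=\mathbb Es$ and $\Psi(1)\ge N(\gamma)/2$. The lemma follows. $\square$

### 3.4 Proof of the main theorem

**Proposition 7.** *Suppose that $v_1>1/2$, and take $K=1$.*

1. *If $dN(\gamma)\le1$, then $V(1+d)\ge u-\gamma$.*
2. *If $V(1+d)>u-\gamma$, then $d\,(N(\gamma)-2)\le8$.*

*Proof.* Write a strategy of $B$ as $(1-s,Z)$, where $\sum_iZ_i\le s\le1$. Suppose that $A$ keeps $t\in[0,1+d]$ for the minor battlefields and bids the rest on the first. Her best payoff is then
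$$M\,\mathbb P(s+d\ge t)+\Gamma_Z(t).$$
So the strategy guarantees $u-\gamma$ to $B$ if and only if (2) holds for $t\le1+d$. For $t>1+d$, inequality (2) is automatic, because $\Gamma_Z\le u<M$.

The first claim now follows from Lemma 5. For the second, integrate (2) to obtain (3), and apply Lemma 6 with $\mathbb Es\le1$. $\square$

The strategy of $B$ in the first claim is explicit and uses a single uniform draw. The strategy of $A$ behind the second claim comes from the minimax theorem.

*Proof of Theorem 4.* First let $w\ge w_0/2$ and $\gamma=w_0-w$.

If $v_1\le1/2$, then $\gamma\le1/4$, and Proposition 2 gives $2\gamma\le D(w)\le2\gamma/(1-2\gamma)\le4\gamma$. Here $\Phi(w)=2\gamma$.

If $v_1>1/2$, then $w_0=u$. Any $d<1/N(\gamma)$ satisfies $dN(\gamma')\le1$ for some $\gamma'<\gamma$, by continuity. Proposition 7 then gives $V(1+d)>w$, so $D(w)\ge1/N(\gamma)$. For the upper bound, there are two cases.

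- If $N(\gamma)>6$, Proposition 7 gives $D(w)\le8/(N(\gamma)-2)\le12/N(\gamma)$.
- If $N(\gamma)\le6$, note that $2\le L(u/2)\le3$. Proposition 2 gives $D(w)\le D(u/2)\le2\le12/N(\gamma)$.

Now let $w<w_0/2$. If $v_1<w$, then $L(w)=1/w\ge2$. Otherwise $L(w)\ge1+1\wedge\frac{1-v_1}w=2$. So Proposition 2 applies and yields
$$L(w)/2-1\le D(w)\le L(w)-1.$$
By the first part, we also have $D(w)\ge D(w_0/2)\ge1/N(w_0/2)\ge1/2$. Since $\max(1/2,\,L/2-1)\ge L/6$ for all $L$, the theorem follows. $\square$

## 4 Several dominant battlefields

Theorem 4 measures the budget ratio by its distance from $1$. If the top $K$ battlefields are dominant, the ratio $K$ is critical as well, since it is the least ratio at which $A$ can guard all of them.

### 4.1 Jumps and critical exponents

Just below $K$, it is $A$ who is short of budget and who plays the cascade strategy. The same function $N$ appears, again with universal constants.

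**Proposition 8.** *Let $K\ge2$, $u<M$, $0<d<1$ and $0<\gamma\le M$.*

1. *If $d\,(1+N(\gamma))\le1/2$, then $V(K-d)\le M+\gamma$.*
2. *If $V(K-d)\le M+\gamma$, then $d\,(N(\gamma)-2)\le16$.*

*Proof.* For the first claim, take $Z$ and $s$ from Lemma 5. Player $A$ independently picks a major battlefield $j$ with probability $M/v_j$. She bids $1-d-s\ge1/2$ on $j$, bids $1$ on the other major battlefields, and bids $Z$ on the minor ones.

Player $B$ can bid more than $1/2$ on at most one major battlefield. If he does so on none, he earns at most $u<M$. If he bids $1-t>1/2$ on one, he earns at most $M\,\mathbb P(s+d>t)+\Gamma_Z(t)$. By (2), this is at most $M+\gamma$.

For the second claim, take an optimal strategy of $A$. We may assume that her major bids are $1-z_j$ with $z_j\in[0,1]$. Her minor bids $Z$ then sum to at most $s=\sum_jz_j-d$. Player $B$ can bid $1-t$ on battlefield $j$ and use $t$ on the minor ones. Averaging over $j$ with weights $M/v_j$ gives, for almost every $t\in[0,1]$,
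$$M\sum_{j\le K}\mathbb P(z_j>t)+\Gamma_Z(t)\le M+\gamma.$$
This also holds for $t>1$, because $\Gamma_Z\le u$. Integrate over $[0,\zeta]$ and use
$$\sum_j(z_j\wedge\zeta)\ge(s+d)\wedge\zeta=\zeta-(\zeta-d-s)_+.$$
The result is (3). Integrating over $[0,1]$ also gives $\mathbb Es\le1+\gamma/M\le2$. Lemma 6 concludes the proof. $\square$

**Theorem 9.** *Let $n\ge3$, and suppose that the top $K$ battlefields are dominant.*

1. *We have $V(K)=u$. As $d\downarrow0$,*
$$u-V(K+d)\asymp d^{\alpha},\qquad\text{where }\alpha>1\text{ solves}\quad\sum_{i>K}\sum_{j\le K}\Big(\frac{v_i}{v_j}\Big)^{1/\alpha}=1.$$
2. *If $K\ge2$, then $V(K-d)\to M$ as $d\downarrow0$, so $V$ drops by $M-u$ at $K$. If moreover $n-K\ge2$, then*
$$V(K-d)-M\asymp d^{\beta},\qquad\text{where }\beta>1\text{ solves}\quad\sum_{i>K}\Big(\frac{v_i}{M}\Big)^{1/\beta}=1.$$

Each equation has a unique solution. Indeed, as a function of the power, its left side decreases from at least $2$ at power $0$ to $u/M<1$ at power $1$. Equations of this form also give the dimension of self-similar sets [11].

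The proof is in Appendix A.1. For the first part, it provides explicit strategies for both players, each of which can be sampled with $O(n)$ arithmetic operations and powers.

### 4.2 Exact solutions

When the minor battlefields are small compared with the surplus, the cascade closes after one step and the game can be solved exactly. The marginals below are those of all-pay auctions with a cap on bids, as in [3, 7, 13]. The new point is their coupling in the presence of dominant battlefields.

In this subsection, player $P$ may have his or her own values $v_{P,i}>0$, which need not be ordered. Define $u$ and $M$ from the values of $A$, and assume $u<M$. Let $M_B=(\sum_{j\le K}1/v_{B,j})^{-1}$. For $i>K$, set
$$\sigma=\sqrt{1-\frac uM},\qquad\lambda=\frac u{1+\sigma}=M(1-\sigma),\qquad b_i=\frac{v_{A,i}}\lambda,\qquad c_i=\frac{b_i}{v_{B,i}},\qquad R=\sum_{i>K}b_ic_i.$$

**Theorem 10.** *Let $T_A=K+d$ and $T_B=1$. Suppose that $R>1/M_B$, and put $\mu=2d/(R-1/M_B)$. Assume that*
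$$\max_{i>K}b_i\le d,\qquad\mu\le M_B,\qquad(1+2d)\max_{i>K}c_i\le R.$$
*Then the Blotto game has a Nash equilibrium with the following marginals:*
$$X_{A,i}\sim\mathsf U(\mu c_i,\,b_i),\qquad X_{B,i}\sim\mathsf{Unif}[0,b_i]\qquad(i>K),$$
$$1-X_{A,j}\sim\mathsf U(\mu/v_{B,j},\,1),\qquad X_{B,j}\sim\mathsf U(\lambda/v_{A,j},\,1)\qquad(j\le K).$$

The proof, in Appendix A.2, writes each strategy as a mixture of joint mixes of laws $\mathsf U(p,b)$. The sampler of [1] therefore draws from this equilibrium exactly, in $O(n)$ real operations.

For symmetric values, the range of budgets can be enlarged and the value is explicit.

**Corollary 11.** *Suppose that the values are symmetric and that the top $K$ battlefields are dominant. If $(1+\sigma)\,v_{K+1}/u\le d\le\sigma$, then the marginals of Theorem 10 are those of optimal strategies, and*
$$V(K+d)=u\left(1-\frac{d}{1+\sqrt{1-u/M}}\right).$$

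For example, with one dominant battlefield and $m$ equal minor ones, the formula holds for all $d\in[(1+\sigma)/m,\ \sigma]$.

None of the games in Corollary 11 satisfies the condition of [12]. Indeed, dominance gives $u<M\le(1-u)/K^2$, so $u<1/2$ and $v_1\ge(1-u)/K>1/(2K)$. Some lower bound on $d$ is also necessary, since by Theorem 9 the gain $u-V(K+d)$ is of smaller order than $d$ as $d\downarrow0$.

## A Omitted proofs

### A.1 Proof of Theorem 9

Write $m=n-K$. Throughout, $i$ ranges over minor battlefields and $j$ over major ones.

For the first part, let $k=Km\ge2$, $\theta=1/\alpha\in(0,1)$ and $F=\sum_iv_i^\theta$. By the definition of $\alpha$, both
$$\rho_i=v_i^\theta/F\qquad\text{and}\qquad r_j=Fv_j^{-\theta}$$
are probability vectors.

**A strategy for $B$ at $a=K+d$.** Put $q_0=(Fd)^\alpha$ and
$$\varphi(q)=(q+q_0)^\theta/F-d.$$
This function is increasing and concave, with $\varphi(0)=0$ and $\varphi(q)\le q^\theta/F$. Player $B$ bids $\varphi(v_iU)$ on each minor battlefield, for a total $s\le1$. He bids $1-s$ on one major battlefield $j$, chosen independently with probability $r_j$, and $0$ on the others.

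Let $A$ bid $1-z_j$ on battlefield $j$. We may assume $z_j\in[0,1]$. Put $p_j=\mathbb P(s<z_j)$. Player $B$ earns $\ell=\sum_jr_jv_jp_j$ on the major battlefields. Note that
$$r_jv_j=\sum_iv_i^\theta v_j^{1-\theta}\ge u.$$
So if some $p_j$ equals $1$, then $B$ earns at least $u$.

Otherwise $z_j=\sum_i\varphi(v_ip_j)$ for every $j$. Let $q$ be the amount that $A$ wins on the minor battlefields. By subadditivity, she spends at least $\varphi(q)$ there. Her budget constraint gives
$$\varphi(q)\le d+\sum_{i,j}\varphi(v_ip_j).$$
The double sum has $k\ge2$ terms, so the constants $-d$ in $\varphi$ absorb the surplus. With $p_0=q_0/v_n$, we obtain
$$(q+q_0)^\theta\le\sum_{i,j}(v_ip_j+q_0)^\theta\le\sum_jr_j\big(v_j(p_j+p_0)\big)^\theta\le(\ell+v_1p_0)^\theta.$$
The last step is Jensen's inequality. The payoff of $B$ is $u-q+\ell$, and therefore
$$V(K+d)\ge u-\frac{v_1}{v_n}(Fd)^\alpha.\tag{8}$$
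Player $A$ can guard all the major battlefields when $a=K$, so $V(K)\le u$. Monotonicity and (8) give $V(K)=u$.

**A strategy for $A$ at $a=K+d$.** Put $c=d/(k-1)$. Let $\tau=1$ if $K=1$, and $\tau=1/2$ if $K\ge2$. Redefine $p_0\in(0,1)$ by
$$cr_1(2p_0)^{-\theta}-cm=1,$$
so that $p_0\asymp d^\alpha$ as $d\downarrow0$. Player $A$ takes the loans
$$z_j=\tau\wedge\big(cr_j(U+p_0)^{-\theta}-cm\big)_+$$
and bids $1-z_j$ on battlefield $j$. She puts the remaining budget $T=d+\sum_jz_j$ on one minor battlefield $i$, chosen independently with probability $\rho_i$.

If no loan equals $\tau$, then $T\ge d+c(U+p_0)^{-\theta}-ck$. So in all cases
$$T\ge\tau\wedge\big(c(U+p_0)^{-\theta}-c\big).\tag{9}$$
Since $r_1$ is the smallest of the $r_j$, all loans equal $\tau$ when $U\le p_0$, and then $T\ge1$.

Fix an allocation $y$ of $B$. Put $p_i=\mathbb P(T\ge y_i)\ge p_0$ and $\bar v=\sum_i\rho_iv_i$. On the minor battlefields, $B$ loses at least
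$$\ell=\sum_i\rho_iv_ip_i\ge\bar vp_0.$$
If he has no chance of winning a major battlefield, he earns at most $u-\bar vp_0$.

Otherwise there is exactly one $j$ with $t=1-y_j<\tau$, and he wins it with probability $p=\mathbb P(z_j>t)>0$. Since $z_j$ is a continuous nonincreasing function of $U$,
$$t\le cr_j(p+p_0)^{-\theta}-cm.$$
Each minor bid satisfies $y_i\le t<\tau$. It follows that $y_i\ge c(p_i+p_0)^{-\theta}-c$. Indeed, if this failed, then $p_i<1$, and (9) would give $\mathbb P(T\ge y_i)>p_i$.

Sum over $i$, use $\sum_iy_i\le t$, and apply Jensen's inequality:
$$\big(v_j(p+p_0)\big)^{-\theta}\ge\sum_i\rho_i\big(v_i(p_i+p_0)\big)^{-\theta}\ge(\ell+\bar vp_0)^{-\theta}.$$
Thus $\ell-v_jp\ge(v_j-\bar v)p_0$, and $B$ earns at most $u-(v_j-\bar v)p_0$. Since $v_j\ge v_K\ge M>u\ge\bar v$, both cases together give
$$V(K+d)\le u-\min(\bar v,\,v_K-\bar v)\,p_0,$$
with a positive coefficient. Together with (8), this proves the first part.

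**The left side of the jump.** By Lemma 3, $N(\gamma)\to\infty$ as $\gamma\downarrow0$. The second claim of Proposition 8 therefore gives $V(K-d)>M$ for all $d\in(0,1)$. Its first claim gives $V(K-d)\to M$.

Now let $m\ge2$, $\theta=1/\beta$ and $\kappa_i=v_i/M$, so that $\sum_i\kappa_i^\theta=1$. By Proposition 8, it suffices to show that $N(\gamma)\asymp\gamma^{-\theta}$ as $\gamma\downarrow0$. We do so by comparing $f$ with a supersolution and a subsolution of (1). Each comparison follows by induction on $\lceil q\rceil$.

For the upper bound, let $\kappa=\min_i\kappa_i$ and
$$g(q)=C\big((q+\kappa)^\theta-\kappa^\theta\big),$$
where $C$ is large enough that $g(1)\ge1$ and $C(m-1)\kappa^\theta\ge1$. Concavity gives $g\ge f$ on $[0,1]$. For $q>1$, we have $\kappa_i(q-1)+\kappa\le\kappa_iq$, so
$$1+\sum_ig(\kappa_i(q-1))\le1+Cq^\theta-Cm\kappa^\theta\le g(q).$$
Hence $f\le g$.

For the lower bound, choose $\eta>0$ with $\kappa_i(1+\eta)\le\eta$ for all $i$, and let
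$$h(q)=\frac1{m-1}\left[\Big(\frac{q+\eta}{1+\eta}\Big)^\theta-1\right].$$
Then $h\le0\le f$ on $[0,1]$. For $q>1$, we have $\kappa_i(q-1)+\eta\ge\kappa_i(q+\eta)$, so
$$1+\sum_ih(\kappa_i(q-1))\ge h(q).$$
Hence $f\ge h$. Thus $f(q)\asymp q^\theta$ as $q\to\infty$, which completes the proof. $\square$

### A.2 Proofs of Theorem 10 and Corollary 11

We use the identities $\sum_{i>K}b_i=1+\sigma$ and $\sum_{j\le K}\lambda/v_{A,j}=1-\sigma$.

**The coupling for $B$.** The last assumption of the theorem gives $1+2d\le\sum_ib_i<2$, so $b_i\le d<1$. The marginals of $B$ thus have supports of length at most $1$. Their means sum to $(1+\sigma)/2+(1-\sigma)/2=1$. Proposition 1 couples them with sum $1$.

**The coupling for $A$.** Let $\pi=\mu/M_B\le1$, and note that $\pi+2d=\mu R$. Player $A$ randomizes between two plans.

- With probability $\pi$, she picks a major battlefield $j$ with probability $M_B/v_{B,j}$ and bids $1$ on the other major battlefields. Her bid on $j$ has law $\mathsf{Unif}[0,1]$, and her minor bids have laws $\mathsf U((1+2d)c_i/R,\ b_i)$. These laws have supports of length at most $1$, and their means sum to $1+d$. They are therefore jointly mixable with sum $1+d$.
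- With probability $1-\pi$, she bids $1$ on every major battlefield. Her minor bids have laws $\mathsf U(2dc_i/R,\ b_i)$. Their means sum to $d\ge\max_ib_i$, so they are jointly mixable with sum $d$.

Both plans spend exactly $K+d$. The uniform component on minor battlefield $i$ has total weight $(\pi+2d)c_i/R=\mu c_i$. On major battlefield $j$ it has weight $\mu/v_{B,j}$. The marginals are thus as stated.

**Best responses.** Against the marginals of $B$, a bid $x$ earns $A$:

- at most $\lambda x$ on a minor battlefield $i$, with equality on $[0,b_i]$;
- at most $v_{A,j}-\lambda+\lambda x$ on a major battlefield $j$, with equality on $[0,1]$.

Her payoff is therefore at most $\sum_jv_{A,j}+\lambda d$, and her strategy attains this bound.

Against the marginals of $A$, a bid $y\le1$ earns $B$:

- at most $v_{B,i}(1-\mu c_i)+\mu y$ on a minor battlefield $i$, with equality on $(0,b_i]$;
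- exactly $\mu y$ on a major battlefield.

His strategy spends the whole budget and attains equality almost surely. So it is a best response too, which proves Theorem 10.

**Symmetric values.** Here $c_i=1/\lambda$, $R=(1+\sigma)/\lambda$ and $\mu=\rho\lambda$, where $\rho=d/\sigma\le1$. Also $\pi=\rho(1-\sigma)<1$. The hypothesis of the corollary reads $\max_ib_i\le d\le\sigma$. If $d\le\sigma/2$, Theorem 10 applies directly.

If $d>\sigma/2$, only the coupling for $A$ needs to change. Put
$$e=\frac{2d-\sigma}{1+\sigma}\in(0,\sigma).$$
In the first plan, give the minor bids the laws $\mathsf{Unif}[eb_i,b_i]$. Together with the uniform major bid, their means still sum to $1+d$. After each interval is translated to start at $0$, the lengths are at most $1$ and the means sum to $1+\sigma-d\ge1$. So Proposition 1 applies.

In the second plan, give $X_{A,i}/b_i$ the law that restores the required marginal $\mathsf U(\rho,1)$. It has an atom of mass $(1-\rho)/(1-\pi)$ at $0$ and the density
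$$\frac{\rho}{1-\pi}\Big(1-\frac{1-\sigma}{1-e}\,\mathbf 1\{x>e\}\Big),\qquad x\in[0,1].$$
This density is positive and nonincreasing. Over both plans, the minor bids have total mean $\rho(1+\sigma)/2=d+\pi/2$. In the first plan their total mean is $d+1/2$, so in the second it is $d$. Since $d\ge\max_ib_i$, Proposition 1 applies again.

The best-response argument is unchanged. Player $A$ earns $1-u+\lambda d$, so $V(K+d)=u-\lambda d$. $\square$
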